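\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{semipos}{Theorem}
\newtheorem*{main}{Theorem 1}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\im}{im}

\title{A short proof of the failure of semi-positivity\\ in generic $p$-rank 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{center}
Mathematics Subject Classification: 14D06, 14G17, 14H60
\end{center}

\section{Introduction}

Let $\pi:X\to C$ be a semi-stable fibration of fiber genus $g$, where $X$ is a smooth proper surface and $C$ is a smooth proper curve over a field $k$. It determines two mutually dual vector bundles of rank $g$ on $C$,
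\[
E=\pi_*\omega_{X/C},\qquad N=R^1\pi_*\cO_X .
\]
We write $\mu$ for the slope of a bundle and $\mu_{\max}$ for its largest Harder--Narasimhan slope, which is the maximum of the slopes of its nonzero subsheaves. In characteristic 0 one has the following.

\begin{semipos}[Semi-positivity, Fujita \cite{F}]
If $k=\mathbb{C}$, then $\mu_{\max}(N)\le 0$.
\end{semipos}

In characteristic $p$, Moret-Bailly \cite{MB} found a family of supersingular curves of genus 2 over $\mathbb{P}^1$ with $N=\cO(1)\oplus\cO(-p)$. Jang \cite[Theorem 1]{J} showed that, up to pullback by the absolute Frobenius $F$ of $C$, a positive slope occurs in every non-isotrivial family of generic $p$-rank 0. We give a short proof of Jang's theorem. It also replaces the ``sufficiently large $n$'' of the original statement by $n\ge g$, and bounds the slope from below.

\begin{main}
Suppose that $k$ has characteristic $p>0$ and that $\pi$ is non-isotrivial, of generic $p$-rank 0. Then
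\[
\mu_{\max}(F^{n*}N)\ \ge\ p^{\,n-g}\mu_{\max}(E)\ >\ 0\qquad\text{for all } n\ge g .
\]
If $C$ has genus 0 or 1, then already $\mu_{\max}(N)>0$.
\end{main}

The proof in \cite{J} studies the Hasse--Witt map $F^*N\to N$. It first shows that the sheaf of locally exact differentials is self-dual, also at the nodes. Relative duality then identifies the kernel of the Hasse--Witt map with the dual of its cokernel. Finally, an induction on the degrees of the free parts of the cokernels of the iterates leads to a contradiction. Ejiri \cite[Theorem 6.13]{E} extended the theorem to families of constant $p$-rank, building on the same method. For abelian varieties of $p$-rank 0, see Yuan \cite[Theorem 3.9]{Y} on the failure of ampleness, and Cheng \cite{C1}, \cite[Theorem 1.10(3)]{C2} on the failure of nefness. The duality between kernel and cokernel reappears in \cite[\S2.2]{C2}, where it comes from the polarization on logarithmic de Rham cohomology.

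Our proof uses no duality and no cokernels. The Cartier operator $E\to F^*E$ is nilpotent, and its kernel embeds in $F^*N$ by a connecting homomorphism. Apply the operator repeatedly to the maximal destabilizing subbundle of $E$. The last nonzero image has positive slope and lies in a Frobenius pullback of the kernel, so it is the subsheaf we want.

The ingredients are classical; our contribution is this way of combining them. The connecting homomorphism goes back to Serre \cite{Se} for a single curve, and it occurs in the long exact sequence used in \cite[Corollary 2.5]{J}. Comparing the Verschiebung with the Harder--Narasimhan filtration of the Hodge bundle is also a theme of R\"ossler's work \cite{R}. As in \cite{J}, non-isotriviality enters only through Szpiro's inequality $\deg E>0$.

\section{Proof of Theorem 1}

We keep the conventions of \cite{J}. Both $X$ and $C$ are geometrically connected.

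\begin{defn}
The morphism $\pi$ is a \emph{semi-stable fibration} if it is flat and generically smooth, and its geometric fibers are connected reduced nodal curves in which every smooth rational component meets the other components in at least two points. It is \emph{isotrivial} if its smooth fibers have constant moduli. Its \emph{generic $p$-rank} is the $p$-rank of the Jacobian of its geometric generic fiber.
\end{defn}

Extension of $k$ commutes with forming $E$, $N$ and their Frobenius pullbacks, and it preserves Harder--Narasimhan slopes \cite[Theorem 1.3.7]{HL}. We therefore take $k$ algebraically closed, of characteristic $p>0$. We also take $g\ge2$, since a genus 1 fibration of generic $p$-rank 0 has supersingular, hence constant, $j$-invariant.

The two hypotheses of the theorem are used through the following standard facts.
\begin{itemize}
\item[(A)] A non-isotrivial semi-stable fibration of fiber genus $g\ge2$ has $\deg E>0$ \cite[Proposition 2]{Sz}.
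\item[(B)] The $p$-rank of a smooth proper curve $Y$ of genus $g$ over an algebraically closed field is the rank of the $g$-th iterate of the Cartier operator on $H^0(Y,\Omega^1_Y)$ \cite{Se}.
\end{itemize}

\subsection{The kernel of the Cartier operator}

Let $\pi':X'\to C$ be the base change of $\pi$ along $F$, and let $\phi:X\to X'$ be the relative Frobenius morphism. Since $F$ is flat,
\[
\pi'_*\cO_{X'}=\cO_C,\qquad \pi'_*\omega_{X'/C}=F^*E,\qquad R^1\pi'_*\cO_{X'}=F^*N .
\]
The relative Cartier operator $c$ fits into the well-known exact sequence of $\cO_{X'}$-modules
\begin{equation}\label{cartier}
0\longrightarrow\cO_{X'}\longrightarrow\phi_*\cO_X\xrightarrow{\ d\ }\phi_*\omega_{X/C}\xrightarrow{\ c\ }\omega_{X'/C}\longrightarrow0 .
\end{equation}

Where $\pi$ is smooth, this is Cartier's theorem \cite[Theorem 7.2]{K}. For completeness we recall why it persists at a node. \'Etale locally $\pi$ is given by $t=xy$, and $\cO_{X'}\to\phi_*\cO_X$ is the inclusion $k[x^p,y^p,xy]\subset k[x,y]$. This subring is spanned by the monomials $x^ay^b$ with $p\mid a-b$. The form $\theta=dx/x=-dy/y$ generates $\omega_{X/C}$, its base change $\theta'$ generates $\omega_{X'/C}$, and away from the node
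\[
d(x^ay^b)=(a-b)x^ay^b\theta,\qquad
c(x^ay^b\theta)=\begin{cases}x^ay^b\theta'&\text{if } p\mid a-b,\\ 0&\text{otherwise.}\end{cases}
\]
(The second formula holds because $c$ is $\cO_{X'}$-linear, sends $\theta$ to $\theta'$, and kills exact forms.) These formulas extend $c$ across the node and show that \eqref{cartier} is exact there.

\begin{prop}\label{kernel}
The kernel of $V:=\pi'_*(c):E\to F^*E$ embeds in $F^*N$.
\end{prop}

\begin{proof}
Put $B=\im d=\ker c$. Then $\ker V=\pi'_*B$ by left exactness. Pushing forward $0\to\cO_{X'}\to\phi_*\cO_X\to B\to0$ gives an exact sequence
\[
\cO_C\xrightarrow{\ \mathrm{id}\ }\cO_C\longrightarrow\pi'_*B\longrightarrow F^*N ,
\]
so the last map is injective.
\end{proof}

\subsection{Proof of the theorem}

\begin{main}
If $\pi$ is non-isotrivial, of generic $p$-rank 0, then $\mu_{\max}(F^{n*}N)\ge p^{\,n-g}\mu_{\max}(E)>0$ for all $n\ge g$. If moreover $C$ has genus 0 or 1, then $\mu_{\max}(N)>0$.
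\end{main}

\begin{proof}
Define $V_m:E\to F^{m*}E$ by $V_0=\mathrm{id}$ and $V_m=F^{(m-1)*}(V)\circ V_{m-1}$. At the geometric generic point of $C$, the map $V_m$ is the linearization of the $m$-th iterate of the Cartier operator of the fiber. So $V_g$ vanishes there by (B), and since it is a map of vector bundles, $V_g=0$.

Let $W\subset E$ be the maximal destabilizing subbundle. It is semi-stable, and $\mu(W)=\mu_{\max}(E)>0$ by (A). Let $m$ be the least integer with $V_m(W)=0$, so that $1\le m\le g$. Then $Q=V_{m-1}(W)$ is a nonzero locally free quotient of $W$, and hence $\mu(Q)\ge\mu(W)$. By the choice of $m$, the flatness of $F$ and Proposition \ref{kernel},
\[
Q\ \subset\ \ker\bigl(F^{(m-1)*}V\bigr)\ =\ F^{(m-1)*}(\ker V)\ \hookrightarrow\ F^{m*}N .
\]
Thus for $n\ge g$ the bundle $F^{n*}N$ contains $F^{(n-m)*}Q$, whose slope is $p^{\,n-m}\mu(Q)\ge p^{\,n-g}\mu_{\max}(E)$. This proves the first assertion.

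The second assertion follows from the standard inequality $\mu_{\max}(F^*G)\le p\,\mu_{\max}(G)$, valid for any bundle $G$ on a curve of genus 0 or 1. We recall its proof. Let $S\subset F^*G$ be the maximal destabilizing subbundle. The canonical connection on $F^*G$ induces an $\cO_C$-linear map $S\to(F^*G/S)\otimes\Omega^1_C$. As $\deg\Omega^1_C\le0$, all slopes of the target are less than $\mu(S)$, so this map is zero. Cartier descent \cite[Theorem 5.1]{K} then gives $S=F^*S_0$ with $S_0\subset G$, and $\mu(S)=p\,\mu(S_0)\le p\,\mu_{\max}(G)$.
\end{proof}

\begin{rem}
In Moret-Bailly's family, $E=\cO(p)\oplus\cO(-1)$ and $W=\cO(p)$. For degree reasons $V$ maps the line bundle $W$ into $F^*W$, so nilpotence forces $V(W)=0$. Hence $m=1$, and the proof identifies $W$ with the positive summand of $F^*N=\cO(p)\oplus\cO(-p^2)$.
\end{rem}

\begin{rem}
The hypothesis on the $p$-rank was used only to get $V_g(W)=0$. For this reason the proof also gives Ejiri's extension \cite[Theorem 6.13]{E}, with the bound of Theorem 1. Suppose that $\pi$ is non-isotrivial and that the Cartier operator has the same stable rank $r>0$ on $H^0(X_s,\omega_{X_s})$ for all $s\in C(k)$. Then $I=V_g(E)$ and $V_{g+1}(E)$ are subbundles of rank $r$. The latter is a quotient of $I$, and it lies in $F^*I$ because $V_{g+1}=F^*(V_g)\circ V$. Hence $I\cong F^*I$. This gives $\mu_{\max}(I)\ge p\,\mu_{\max}(I)$, that is, $\mu_{\max}(I)\le0$. Since $W$ is semi-stable of positive slope, $V_g(W)=0$.
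\end{rem}

\end{document}
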